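\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}\smallskip\par}

\title[Smoluchowski's equation]{Smoluchowski's equation: a short proof of the rate of convergence of the Marcus-Lushnikov process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cepeda and Fournier showed that the Marcus-Lushnikov process approaches the solution to Smoluchowski's coagulation equation at rate $n^{-1/2}$, in a Wasserstein-type distance, for three classes of homogeneous-like kernels. We give one short proof for all three classes, with the same moment assumptions and the same form of the constants. We subtract a damped stochastic convolution from the error, after which a deterministic sign argument applies to each path. This also puts the supremum in time inside the expectation for all these kernels, including $(x+y)^\lambda$ with $\lambda\in(0,1]$.

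\medskip\noindent
\textbf{Mathematics Subject Classification}: 60H30, 45K05.

\medskip\noindent
\textbf{Keywords}: Smoluchowski's coagulation equation, Marcus-Lushnikov process, stochastic convolution.
\end{abstract}
\maketitle

\section{Introduction}

Consider particles that merge in pairs, masses $x$ and $y$ producing a mass $x+y$ at a symmetric rate $K(x,y)\ge0$. There are two classical descriptions of such a system, both reviewed by Aldous \cite{Aldous}.
\begin{itemize}
\item For infinitely many microscopic particles, the concentration $\mu_t(x)$ of mass $x$ obeys Smoluchowski's equation
\[
\partial_t\mu_t(x)=\frac12\int_0^xK(y,x-y)\mu_t(y)\mu_t(x-y)\,dy-\mu_t(x)\int_0^\infty K(x,y)\mu_t(y)\,dy .
\]
\item For finitely many particles, each of weight $1/n$, the mergers are random. The empirical measure $\mu^n_t$ is then a Markov chain, the Marcus-Lushnikov process.
\end{itemize}

Norris \cite{Norris} proved that the second description converges to the first under general assumptions. Kolokoltsov \cite{Kolokoltsov} obtained error bounds and a central limit theorem by differentiating the flow with respect to its initial condition. More recently, Baudelet and Catellier \cite{BC} obtained a weak error of order $1/n$ for regular observables when $K(x,y)=x^{-\alpha}+y^{-\alpha}$.

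Our subject is the strong error estimate of Cepeda and Fournier \cite{CF}. It uses the distance $d_\lambda$ with which Fournier and Lauren\c cot \cite{FL} proved uniqueness for homogeneous-like kernels of degree $\lambda$. The proof in \cite{CF}, which is the only one we know, treats three classes of kernels separately. Most of the work goes into the class containing $(x+y)^\lambda$, $\lambda\in(0,1]$. There the It\^o formula is applied to a smoothed absolute value, with a smoothing scale that depends on both $n$ and the mass.

We show by a single argument that, for $\lambda\in(-\infty,1]\setminus\{0\}$ and suitable initial data,
\[
\EE\Big[\sup_{t\in[0,T]}d_\lambda(\mu^n_t,\mu_t)\Big]\le\frac{C_T}{\sqrt n}.
\]
Three remarks describe the method and its origins.

\medskip
\textit{1.} The distance is a weighted $L^1$ norm of a difference $E_t(x)$ of distribution functions, which is the sum of a drift and a martingale $Y_t(x)$. We subtract from it
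\[
Z_t(x)=\int_0^te^{-a(x)(t-s)}\,dY_s(x),
\]
where $a(x)$ is a deterministic bound on the total coagulation rate of a particle of mass $x$. The remainder is absolutely continuous in time, so its absolute value can be differentiated directly. The price is a term $\int_0^Ta|Z_t|\,dt$. Because of the damping, this costs a factor $\sqrt{aT}$ rather than $aT$, and this gives exactly the moment assumption of \cite{CF}.

\medskip
\textit{2.} No smoothing is needed, and the drift is handled for all kernels by one integration by parts. The argument is pathwise up to the estimate of the noise. It therefore controls $\EE[\sup_td_\lambda]$ also for the difficult class, where \cite{CF} controls $\sup_t\EE[d_\lambda]$ and notes that its method does not give more.

\medskip
\textit{3.} The sign argument in Lemma \ref{sign} is that of \cite{FL}, also used in \cite{CF}; we write it in dual form and allow a perturbation. The use of Doob's inequality at each level $x$, and the moment bounds, follow \cite{CF}. Subtracting a stochastic convolution is a standard device for stochastic partial differential equations \cite{DZ}, and adding an artificial damping to it is familiar from Crauel and Flandoli \cite{CrF}. Our contribution is to bring this device to coagulation, with the coagulation rate as the damping. No estimate from these works is assumed.

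\medskip
Section \ref{sec:def} fixes the setting and Section \ref{sec:res} states the results. The theorem is proved in Section \ref{sec:proof}, and initial conditions are built in Section \ref{sec:init}. Appendix \ref{app} contains the moment computations.

\section{Notation, Assumptions and Definitions}\label{sec:def}

\begin{notation}
We write $\langle\mu,\phi\rangle=\int\phi\,d\mu$ and $M_\alpha(\mu)=\int x^\alpha\mu(dx)$. The set of non-negative measures on $(0,\infty)$ with $M_\alpha(\mu)<\infty$ is denoted by $\mathcal M^+_\alpha$. For $\phi:(0,\infty)\to\mathbb R$ we put
\[
A\phi(x,y)=\phi(x+y)-\phi(x)-\phi(y).
\]
We fix $\lambda\in(-\infty,1]\setminus\{0\}$ and, with the convention $\sgn0=0$, set
\[
\sigma=\sgn\lambda,\qquad w(x)=x^{\lambda-1},\qquad\|f\|=\int_0^\infty w(x)|f(x)|\,dx .
\]
Note that $w$ is non-increasing.
\end{notation}

The kernel $K:(0,\infty)^2\to[0,\infty)$ is symmetric and locally Lipschitz, that is, locally $W^{1,\infty}$. For some constants $\kappa_0,\kappa_1>0$, it satisfies one of the three conditions of \cite{CF}:
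\begin{align}
&\lambda<0,&&K(x,y)\le\kappa_0(x+y)^\lambda,&&(x^\lambda+y^\lambda)|\partial_xK(x,y)|\le\kappa_1x^{\lambda-1}y^\lambda;\label{neg}\\
&\lambda\in(0,1],&&K(x,y)\le\kappa_0(x+y)^\lambda,&&(x\wedge y)^\lambda|\partial_xK(x,y)|\le\kappa_1x^{\lambda-1}y^\lambda;\label{pos}\\
&\lambda\in(0,1],&&K(x,y)\le\kappa_0(x\wedge y)^\lambda,&&(x\wedge y)^\lambda|\partial_xK(x,y)|\le\kappa_1x^{\lambda-1}y^\lambda.\label{spe}
\end{align}
The derivative bounds are meant almost everywhere. Integrating in $x$ and using continuity in $y$ shows that, for every $y$, they hold for almost every $x$.

Put $\beta=1$ under \eqref{pos}, and $\beta=0$ under \eqref{neg} or \eqref{spe}. In all three cases,
\begin{gather}
K(x,y)\le2\kappa_0(x\vee y)^\lambda,\qquad K(x,y)\le\kappa_0(\beta x^\lambda+y^\lambda),\label{K}\\
(x\wedge y)^\lambda|\partial_xK(x,y)|\le\kappa_1w(x)y^\lambda.\label{dK}
\end{gather}

\begin{definition}
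Let $h_x=\one_{(x,\infty)}$ if $\lambda>0$ and $h_x=\one_{(0,x]}$ if $\lambda<0$. For $\mu,\tilde\mu\in\mathcal M^+_\lambda$, set
\[
H^\mu(x)=\langle\mu,h_x\rangle,\qquad d_\lambda(\mu,\tilde\mu)=\|H^\mu-H^{\tilde\mu}\|.
\]
\end{definition}

Whenever $p$ has the sign of $\lambda$,
\begin{equation}\label{h}
\int_0^\infty x^{p-1}h_x(v)\,dx=\frac{v^p}{|p|}.
\end{equation}
In particular $\|H^\mu\|=M_\lambda(\mu)/|\lambda|$. Next, comparing $x$ with $v\wedge y$, $v\vee y$ and $v+y$ gives, for either sign of $\lambda$,
\begin{equation}\label{Ah}
|Ah_x(v,y)|=h_x(v\wedge y)+\one_{\{v\vee y\le x<v+y\}}.
\end{equation}
The second term has no larger norm than the first: it is dominated by the first if $\lambda<0$, and is a translate of it to the right if $\lambda>0$. With \eqref{h} and \eqref{K}, we get
\begin{equation}\label{normAh}
\|Ah_\cdot(v,y)\|\le\frac{2}{|\lambda|}(v\wedge y)^\lambda,\qquad
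K(v,y)\,\|Ah_\cdot(v,y)\|\le\frac{4\kappa_0}{|\lambda|}v^\lambda y^\lambda .
\end{equation}

\subsection{The Smoluchowski coagulation equation}

A \emph{test function} is a measurable $\phi$ such that $|\phi(x)|\le c(\beta+x^\lambda)$ for some constant $c$. The functions $h_x$ are examples.

\begin{definition}
A family $(\mu_t)_{t\ge0}\subset\mathcal M^+_\lambda$ is a weak solution if:
\begin{enumerate}[(i)]
\item for each test function $\phi$, the map $t\mapsto\langle\mu_t,\phi\rangle$ is differentiable and
\begin{equation}\label{smol}
\frac d{dt}\langle\mu_t,\phi\rangle=\frac12\langle\mu_t\otimes\mu_t,KA\phi\rangle;
\end{equation}
\item $t\mapsto M_\alpha(\mu_t)$ is locally bounded, for $\alpha=\lambda$ under \eqref{neg} or \eqref{spe}, and for $\alpha=0,2\lambda$ under \eqref{pos}.
\end{enumerate}
\end{definition}

This is the definition used in \cite{CF}; see \cite{FL,CF} for existence and uniqueness. For a test function, $K|A\phi|(v,y)$ is bounded by a multiple of $v^\lambda y^\lambda$ if $\beta=0$, and of $1+v^{2\lambda}+y^{2\lambda}$ if $\beta=1$. The right side of \eqref{smol} is thus absolutely convergent and locally bounded, and \eqref{smol} can be integrated in time.

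For $\alpha\le1$ we have $(v+y)^\alpha\le v^\alpha+y^\alpha$. Hence $M_\lambda(\mu_t)$ is non-increasing, and so is $M_0(\mu_t)$ under \eqref{pos}.

\subsection{The Marcus-Lushnikov process}

\begin{definition}
Let $n\ge1$ and $\mu^n_0=\frac1n\sum_{i=1}^N\delta_{x_i}$. The Marcus-Lushnikov process $\mu^n_t=\frac1n\sum_i\delta_{X^i_t}$ is the c\`adl\`ag Markov chain, started at $\mu^n_0$, in which each pair $i<j$ is replaced by one particle of mass $X^i_t+X^j_t$ at rate $K(X^i_t,X^j_t)/n$.
\end{definition}

This chain has finitely many states, and $M_\alpha(\mu^n_t)$ is non-increasing for every $\alpha\le1$. Put $\pi_t=n^{-2}\sum_{i<j}\delta_{(X^i_t,X^j_t)}$. For symmetric $f$,
\begin{equation}\label{pi}
\langle\pi_t,f\rangle=\frac12\langle\mu^n_t\otimes\mu^n_t,f\rangle-\frac1{2n}\int f(v,v)\,\mu^n_t(dv).
\end{equation}
By Dynkin's formula for finite chains, for every $\phi$ the process
\begin{equation}\label{mart}
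Y^\phi_t=\langle\mu^n_t,\phi\rangle-\langle\mu^n_0,\phi\rangle-\int_0^t\langle\pi_s,KA\phi\rangle\,ds
\end{equation}
is a square-integrable martingale, with predictable bracket
\begin{equation}\label{bracket}
\langle Y^\phi\rangle_t=\frac1n\int_0^t\langle\pi_s,K(A\phi)^2\rangle\,ds .
\end{equation}

\section{Results}\label{sec:res}

\begin{theorem}\label{main}
Let $K$ satisfy \eqref{neg}, \eqref{pos} or \eqref{spe}, and let $\varepsilon>0$. Let $(\mu_t)_{t\ge0}$ be a weak solution, and let $(\mu^n_t)_{t\ge0}$ be a Marcus-Lushnikov process with deterministic initial state.
\begin{itemize}
\item Under \eqref{neg} or \eqref{spe}, assume $\mu_0\in\mathcal M^+_\lambda\cap\mathcal M^+_{2\lambda+\sigma\varepsilon}$ and put
\[
\Gamma=M_\lambda(\mu^n_0)+M_{2\lambda+\sigma\varepsilon}(\mu^n_0).
\]
\item Under \eqref{pos}, assume $\mu_0\in\mathcal M^+_0\cap\mathcal M^+_{\gamma+\varepsilon}$, where $\gamma=\max\{2\lambda,4\lambda-1\}$, and put
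\[
\Gamma=1+[M_0(\mu^n_0+\mu_0)]^2+[M_{\gamma+\varepsilon}(\mu^n_0+\mu_0)]^2 .
\]
\end{itemize}
There is a constant $C$, depending only on $\lambda,\varepsilon,\kappa_0,\kappa_1$, such that for all $T>0$,
\[
\EE\Big[\sup_{t\in[0,T]}d_\lambda(\mu^n_t,\mu_t)\Big]
\le\Big[d_\lambda(\mu^n_0,\mu_0)+\frac{C(1+T)}{\sqrt n}\,\Gamma\Big]\exp\big[CT\,M_\lambda(\mu^n_0+\mu_0)\big].
\]
\end{theorem}

Under \eqref{neg} and \eqref{spe}, this is \cite[Theorem 3.1]{CF}. Under \eqref{pos} it is stronger, since that theorem has the supremum outside the expectation.

To obtain a rate, one also needs good initial states. The next statement is \cite[Proposition 3.2]{CF}, without the restriction that $\mu_0$ be atomless or carried by $\mathbb N$.

\begin{proposition}\label{init}
For $\mu_0\in\mathcal M^+_\lambda\cap\mathcal M^+_{2\lambda}$ and $n\ge1$, there is a measure $\mu^n_0=\frac1n\sum_{i=1}^{N}\delta_{x_i}$, with $0\le N<\infty$, such that
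\[
d_\lambda(\mu^n_0,\mu_0)\le\frac1{\sqrt n}\Big(1+\frac2{|\lambda|}\sqrt{M_{2\lambda}(\mu_0)}\Big)
\]
and $M_\alpha(\mu^n_0)\le M_\alpha(\mu_0)$ whenever $\alpha\lambda\ge0$. In particular $N\le nM_0(\mu_0)$.
\end{proposition}

The two statements combine at once into the following.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, with the initial states of Proposition \ref{init},
\[
\EE\Big[\sup_{t\in[0,T]}d_\lambda(\mu^n_t,\mu_t)\Big]\le\frac{C_T}{\sqrt n},
\]
where $C_T$ depends only on $T,\lambda,\varepsilon,\kappa_0,\kappa_1$ and $\mu_0$.
\end{corollary}

\section{General Case}\label{sec:proof}

We prove Theorem \ref{main} for the three classes at once. The letter $C$ denotes constants as in the theorem, which may change from line to line. We fix $T>0$ and put
\[
\Lambda=M_\lambda(\mu^n_0+\mu_0),\qquad Y_t(x)=Y^{h_x}_t,\qquad Q(x)=\EE[Y_T(x)^2].
\]
We need two lemmas. The first is a moment computation, carried out in the appendix. Its constants may also depend on $p$ and $r$.

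\begin{lemma}\label{mom}
\begin{enumerate}[(a)]
\item For $p\in\mathbb R$ and $t\le T$, $\ \EE M_p(\mu^n_t)\le e^{CT\Lambda}M_p(\mu^n_0)$.
\item Assume either that $\lambda<0$, $p<0$ and $r=\lambda$, or that $\lambda>0$ and $0<r\le p\wedge1$. Then
\[
Q_p:=\int_0^\infty x^{p-1}Q(x)\,dx\le\frac{CT}n\,e^{CT\Lambda}M_r(\mu^n_0)\,M_{p+\lambda-r}(\mu^n_0).
\]
\end{enumerate}
\end{lemma}

The second is deterministic.

\begin{lemma}\label{sign}
Let $\mu,\tilde\mu\in\mathcal M^+_\lambda$, with finite moments of order $2\lambda$ if $\beta=1$. Let $E=H^\mu-H^{\tilde\mu}$, let $Z:(0,\infty)\to\mathbb R$ be measurable, and put
\[
\psi=w\,\sgn(E-Z),\qquad\phi(v)=\int_0^\infty\psi(x)h_x(v)\,dx .
\]
Then, for every $y>0$,
\[
\int K(v,y)A\phi(v,y)\,(\mu-\tilde\mu)(dv)\le\frac{2\kappa_1}{|\lambda|}\,y^\lambda\|E\|+2\|K(\cdot,y)Z\| .
\]
\end{lemma}

\begin{proof}
The function $u(v)=K(v,y)A\phi(v,y)$ is locally Lipschitz. Since $\phi'=\sigma\psi$, we have almost everywhere
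\[
\sigma u'(x)=K(x,y)\big[\psi(x+y)-\psi(x)\big]+\sigma\,\partial_xK(x,y)A\phi(x,y).
\]
By \eqref{normAh} and \eqref{dK}, the last term is at most $\frac{2\kappa_1}{|\lambda|}w(x)y^\lambda$ in absolute value. The bracket is at most $2w(x)$ in absolute value. So \eqref{K} and \eqref{h} give
\[
\int_0^\infty|u'(x)|h_x(v)\,dx\le C(\beta v^{2\lambda}+v^\lambda y^\lambda),
\]
which is integrable for $\mu+\tilde\mu$. Moreover $|u(v)|\le Cv^\lambda y^\lambda$ by \eqref{normAh}, so $u$ vanishes at $0$ if $\lambda>0$ and at infinity if $\lambda<0$. Hence $u(v)=\int\sigma u'(x)h_x(v)\,dx$, and Fubini's theorem yields
\begin{align*}
\langle\mu-\tilde\mu,u\rangle&=\int_0^\infty\sigma u'(x)E(x)\,dx\\
&\le\int_0^\infty K(x,y)\big[\psi(x+y)-\psi(x)\big]E(x)\,dx+\frac{2\kappa_1}{|\lambda|}y^\lambda\|E\| .
\end{align*}
Finally, write $E=R+Z$. By the choice of $\psi$,
\[
\big[\psi(x+y)-\psi(x)\big]R(x)\le\big[w(x+y)-w(x)\big]|R(x)|\le0,
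\]
while $[\psi(x+y)-\psi(x)]Z(x)\le2w(x)|Z(x)|$.
\end{proof}

We turn to the theorem. Let $E_t=H^{\mu^n_t}-H^{\mu_t}$, so that $d_\lambda(\mu^n_t,\mu_t)=\|E_t\|$, and let $\rho_t=\mu^n_t+\mu_t$. Take $\phi=h_x$ in \eqref{smol} and \eqref{mart}. By \eqref{pi} and the symmetry of $KAh_x$,
\begin{equation}\label{eqE}
E_t(x)=E_0(x)+\int_0^t\big[b_s(x)+D_s(x)\big]ds+Y_t(x),
\end{equation}
where
\begin{align*}
b_s(x)&=\frac12\iint K(v,y)Ah_x(v,y)\,(\mu^n_s-\mu_s)(dv)\,\rho_s(dy),\\
D_s(x)&=-\frac1{2n}\int K(v,v)Ah_x(v,v)\,\mu^n_s(dv).
\end{align*}
Put $\Lambda_0=M_0(\rho_0)$ if $\beta=1$, and $\Lambda_0=0$ otherwise. By \eqref{K} and the monotonicity of the moments, for all $s\ge0$,
\begin{equation}\label{a}
\int K(x,y)\,\rho_s(dy)\le a(x):=\kappa_0(\Lambda+\Lambda_0x^\lambda).
\end{equation}
The function $a$ is deterministic. Define
\begin{equation}\label{Z}
Z_t(x)=\int_0^te^{-a(x)(t-s)}\,dY_s(x)=Y_t(x)-a(x)\int_0^te^{-a(x)(t-s)}Y_s(x)\,ds .
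\end{equation}
The last expression shows that $Z_t=Y_t-a\int_0^tZ_s\,ds$. All these identities hold for every path and every $x$, and all terms are jointly measurable.

By \eqref{eqE}, the remainder $R_t=E_t-Z_t$ satisfies
\[
R_t(x)=E_0(x)+\int_0^t(b_s+D_s+aZ_s)(x)\,ds .
\]
It is absolutely continuous in $t$, so $\partial_t|R_t|=\sgn(R_t)\,\partial_tR_t$ for almost every $t$. Therefore, at each $x$,
\[
|E_t|\le|E_0|+\int_0^t\sgn(R_s)\,b_s\,ds+\int_0^t\big(|D_s|+a|Z_s|\big)ds+|Z_t| .
\]
We integrate against $w(x)\,dx$. Fubini's theorem applies to the term in $b_s$, because \eqref{normAh} gives $\|b_s\|\le C\Lambda^2$. With $\psi_s=w\sgn(R_s)$, we obtain
\begin{equation}\label{split}
\|E_t\|\le\|E_0\|+B_1(t)+B_2(t)+B_3(t),
\end{equation}
where
\begin{gather*}
B_1(t)=\int_0^t\!\!\int_0^\infty\psi_s(x)b_s(x)\,dx\,ds,\qquad
B_2(t)=\int_0^t\|D_s\|\,ds,\\
B_3(t)=\|Z_t\|+\int_0^t\|aZ_s\|\,ds .
\end{gather*}

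\step{Term $B_1(t)$.}
Let $\phi_s(v)=\int\psi_s(x)h_x(v)\,dx$. By \eqref{normAh} and Fubini's theorem,
\[
\int_0^\infty\psi_sb_s\,dx=\frac12\iint K(v,y)A\phi_s(v,y)\,(\mu^n_s-\mu_s)(dv)\,\rho_s(dy).
\]
We apply Lemma \ref{sign} for each $y$, and then use $M_\lambda(\rho_s)\le\Lambda$ and \eqref{a}. This gives
\begin{equation}\label{B1}
B_1(t)\le\frac{\kappa_1\Lambda}{|\lambda|}\int_0^t\|E_s\|\,ds+\int_0^t\|aZ_s\|\,ds .
\end{equation}

\step{Term $B_2(t)$.}
By \eqref{normAh}, $\|D_s\|\le\frac CnM_{2\lambda}(\mu^n_s)$. Set
\[
m=M_\lambda(\mu^n_0)+M_{2\lambda+\sigma\varepsilon}(\mu^n_0).
\]
Since $2\lambda$ lies strictly between $\lambda$ and $2\lambda+\sigma\varepsilon$, we have $M_{2\lambda}(\mu^n_0)\le m$. By Lemma \ref{mom}(a),
\begin{equation}\label{B2}
\EE B_2(T)\le\frac{CT}n\,e^{CT\Lambda}m .
\end{equation}

\step{Term $B_3(t)$.}
For $t\le T$, the sum of $B_3(t)$ and the last term of \eqref{B1} is at most $\|W\|$, where
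\[
W(x)=\sup_{t\le T}|Z_t(x)|+2\int_0^Ta(x)|Z_t(x)|\,dt .
\]
Fix $x$ and omit it from the notation. By \eqref{Z} and Doob's $L^2$ inequality,
\[
\EE\sup_{t\le T}|Z_t|\le2\,\EE\sup_{t\le T}|Y_t|\le4\sqrt Q .
\]
By the $L^2$ isometry for stochastic integrals,
\[
\EE\int_0^TaZ_t^2\,dt=\EE\int_0^T\Big(\int_s^Tae^{-2a(t-s)}dt\Big)d\langle Y\rangle_s\le\frac Q2 .
\]
The Cauchy-Schwarz inequality then gives $\EE\int_0^Ta|Z_t|\,dt\le\sqrt{aTQ/2}$. Altogether,
\[
\EE W(x)\le5\sqrt{(1+Ta(x))\,Q(x)} .
\]
Now let $\theta(x)=x^\lambda+x^{2\lambda+\sigma\varepsilon}$. The integral $\int_0^\infty x^{2\lambda-1}\theta(x)^{-1}dx$ is finite, again because $2\lambda$ lies strictly between the two exponents. By the Cauchy-Schwarz inequality in $x$,
\begin{align}
\big(\EE\|W\|\big)^2&\le C\int_0^\infty\theta(x)\big(1+Ta(x)\big)Q(x)\,\frac{dx}x\nonumber\\
&\le C(1+T\Lambda)\big(Q_\lambda+Q_{2\lambda+\sigma\varepsilon}\big)+CT\Lambda_0\big(Q_{2\lambda}+Q_{3\lambda+\sigma\varepsilon}\big).\label{B3}
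\end{align}

\step{Conclusion.}
The function $t\mapsto\|E_t\|$ is bounded by $\Lambda/|\lambda|$. We insert \eqref{B1} in \eqref{split}, apply Gronwall's lemma to each path, and take expectations:
\begin{equation}\label{gron}
\EE\sup_{t\le T}\|E_t\|\le e^{\kappa_1T\Lambda/|\lambda|}\Big(\|E_0\|+\EE B_2(T)+\EE\|W\|\Big).
\end{equation}
By Lemma \ref{mom}(b) with $r=\lambda$, the first term of \eqref{B3} is at most $\frac{CT}ne^{CT\Lambda}m^2$; the factor $1+T\Lambda$ is absorbed in the exponential.

Under \eqref{neg} or \eqref{spe}, the second term of \eqref{B3} is absent and $m=\Gamma$.

Under \eqref{pos}, put $S=M_0(\rho_0)+M_{\gamma+\varepsilon}(\rho_0)$. Then $M_\alpha(\rho_0)\le S$ for all $\alpha\in[0,\gamma+\varepsilon]$, so $m\le2S$ and $\Lambda_0\le S$. We use Lemma \ref{mom}(b) for $p=2\lambda$ and $p=3\lambda+\varepsilon$, with $r=(2\lambda)\wedge1$. The orders of the moments that appear are
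\[
r,\qquad3\lambda-r,\qquad4\lambda+\varepsilon-r=\gamma+\varepsilon,
\]
and they all lie in $[0,\gamma+\varepsilon]$. The second term of \eqref{B3} is thus at most $\frac{CT^2}ne^{CT\Lambda}S^3$. Moreover $S+S^{3/2}\le2(1+S^2)\le4\Gamma$.

With \eqref{B2}, we conclude in all cases that
\[
\EE B_2(T)+\EE\|W\|\le\frac{C(1+T)}{\sqrt n}\,e^{CT\Lambda}\,\Gamma .
\]
Inserting this in \eqref{gron} proves Theorem \ref{main}.\qed

\section{Choice of the initial condition}\label{sec:init}

We prove Proposition \ref{init} by rounding $H=H^{\mu_0}$ down to a multiple of $1/n$. Put $c=M_{2\lambda}(\mu_0)$. The function $H$ is monotone, $H(x)\le cx^{-2\lambda}$ and $\|H\|<\infty$. By dominated convergence, there is an integer $k$ with $\|(H-k/n)_+\|\le n^{-1/2}$.

For $1\le i\le k$, the set $\{H\ge i/n\}$ is either empty or equal, up to one point, to $\{x:h_x(x_i)=1\}$ for some $x_i\in(0,\infty)$. Let $\mu^n_0$ be the sum of the corresponding measures $\frac1n\delta_{x_i}$. Almost everywhere, $H^{\mu^n_0}=(\lfloor nH\rfloor\wedge k)/n$, and so
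\[
0\le H-H^{\mu^n_0}\le(H-k/n)_++\min\{cx^{-2\lambda},1/n\}.
\]
With the substitution $z=x^\lambda$, the last term has norm
\[
\frac1{|\lambda|}\int_0^\infty\min\{cz^{-2},1/n\}\,dz=\frac2{|\lambda|}\sqrt{\frac cn}.
\]
This proves the bound on the distance. The moment bounds follow from $H^{\mu^n_0}\le H$ almost everywhere. Indeed $M_0(\mu)=\operatorname{ess\,sup}H^\mu$, and \eqref{h} gives $M_\alpha(\mu)=|\alpha|\int x^{\alpha-1}H^\mu(x)\,dx$ when $\alpha\lambda>0$.\qed

\appendix
\section{Moment estimates}\label{app}

\begin{proof}[Proof of Lemma \ref{mom}]
Let $f\ge0$ be symmetric with $f(v,y)\le v^ry^q+v^qy^r$, where $r\le1$. By \eqref{pi} and the monotonicity of $M_r(\mu^n_t)$,
\begin{equation}\label{pair}
\langle\pi_t,f\rangle\le M_r(\mu^n_0)\,M_q(\mu^n_t).
\end{equation}
By symmetry, it is enough to check such a bound on $f$ for $v\le y$. We assume $v\le y$ below, so that $K(v,y)\le2\kappa_0y^\lambda$ by \eqref{K}.

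(a) For $p\le1$ the moment is non-increasing. For $p>1$ and $\phi(x)=x^p$, the mean value theorem gives
\[
0\le KA\phi(v,y)\le Cy^\lambda\,v\,y^{p-1}\le Cv^\lambda y^p,
\]
since $v/y\le(v/y)^\lambda$. By \eqref{mart} and \eqref{pair},
\[
\EE M_p(\mu^n_t)\le M_p(\mu^n_0)+C\Lambda\int_0^t\EE M_p(\mu^n_s)\,ds,
\]
and Gronwall's lemma applies.

(b) By \eqref{bracket},
\[
Q_p=\frac1n\int_0^T\EE\langle\pi_s,KI_p\rangle\,ds,\qquad I_p(v,y)=\int_0^\infty x^{p-1}\big(Ah_x(v,y)\big)^2dx .
\]
If $\lambda<0$, then \eqref{Ah} gives $(Ah_x(v,y))^2\le4h_x(v)$. Hence $I_p\le4v^p/|p|$ by \eqref{h}, and $KI_p\le Cv^py^\lambda$.

If $\lambda>0$, the two indicators in \eqref{Ah} have disjoint supports. As $v\le y$ and $r\le p\wedge1$,
\[
I_p=\frac{v^p}p+\int_y^{y+v}x^{p-1}dx\le C\big(v^p+vy^{p-1}\big)\le Cv^ry^{p-r},
\]
so that $KI_p\le Cv^ry^{p+\lambda-r}$.

In both cases, \eqref{pair} applies to $KI_p/C$ with $q=p+\lambda-r$. Part (a) with exponent $q$ completes the proof.
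\end{proof}

\end{document}
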